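\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\II}{\mathbf I}
\newcommand{\GG}{\mathbb G}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\large\bf Convolution properties of first passage times:\\
subexponentiality and exact asymptotics for arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\small\bf Abstract}\end{center}

{\small
We study the first time $\tau_x$ at which a random walk started at $x\ge0$ becomes negative, without any regularity assumption on the tails of its steps. If the steps have a finite negative mean and a heavy right tail of any kind, we prove that $\tau_x$ is subexponential and find the exact asymptotics of its tail. In particular, the number of customers in a busy period of a stable single-server queue is subexponential whenever the service time is heavy-tailed, even if the service time is not long-tailed. If the mean is negative and the right tail is light, we prove, for non-lattice and for aperiodic walks, that the L\'evy measure $\PP(S_n\ge0)/n$ in Spitzer's identity is always convolution equivalent. This property was the standing hypothesis of the earlier theory. It yields the asymptotics of $\PP(\tau_x>n)$ and the existence of the Yaglom limit. The light-tailed results come from a local theorem of ballot type that needs no moment assumption at all. Examples show that the classical asymptotic formula fails for general heavy tails.
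}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent real random variables with a common distribution $F$, and put $S_0=0$, $S_n=X_1+\cdots+X_n$. Our only standing assumption is that $\PP(X>0)>0$ and $\PP(X<0)>0$. For $x\ge0$, let
$$
\tau_x=\min\{n\ge1:\ x+S_n<0\},\qquad \tau=\tau_0 .
$$
Unspecified limits are taken as $n\to\infty$. The symbol $\sim$ joins two quantities whose ratio tends to one, and $\II$ denotes an indicator. The letter $C$ stands for positive constants that may change from line to line.

A distribution $K$ with tail $\overline K(y)=K(y,\infty)$ is {\it heavy-tailed} if $\int e^{ty}K(dy)=\infty$ for every $t>0$, and {\it light-tailed} otherwise. It is {\it long-tailed} if $\overline K(y+1)\sim\overline K(y)$ as $y\to\infty$. A distribution on $[0,\infty)$ is {\it subexponential} if $\overline{K*K}(y)\sim2\overline K(y)$. The last two classes, $\mathcal L$ and $\mathcal S\subset\mathcal L$, go back to Chistyakov \cite{Chi}. We apply the same terms to random variables. A summable, non-negative and eventually positive sequence $(\alpha_n)_{n\ge1}$ is a {\it subexponential sequence} if
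$$
\alpha_{n+1}\sim\alpha_n\qquad\mbox{and}\qquad
\sum_{k=1}^{n-1}\alpha_k\alpha_{n-k}\sim2\alpha_n\sum_{k\ge1}\alpha_k .
$$
A sequence is {\it convolution equivalent} if it becomes subexponential after multiplication by a geometric sequence.

Embrechts, Goldie and Veraverbeke \cite{EGV} showed that convolution cannot create subexponentiality. On the half-line, a convolution power lies in $\mathcal S$ only if its root does, and an infinitely divisible law lies in $\mathcal S$ only if its normalised L\'evy tail does. Embrechts and Goldie \cite{EG} conjectured that $\mathcal L$ is closed under convolution roots too. This is false. Xu, Foss and Wang \cite{XFW} constructed explicit distributions outside $\mathcal L$ all of whose higher convolution powers lie in $\mathcal L$, and long-tailed infinitely divisible laws whose L\'evy measures are not long-tailed. See \cite{XFW,Wat} for an earlier example of Shimura and Watanabe and for related results. The work \cite{XFW} was motivated by models built from sums and maxima. Its examples raise the question of how regular the input of such a model has to be for the output to be regular.

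We take up this question for the busy period of the simplest such model, the recursion $W_n=\max(0,W_{n-1}+X_n)$. If $X$ is a service time minus an interarrival time, then $\tau$ is the number of customers served in a busy period of the $GI/GI/1$ queue. Spitzer's identity \cite{Spi} states that
\begin{equation}\label{spitzer}
\sum_{n\ge0}\PP(\tau>n)s^n=\exp\Big(\sum_{n\ge1}a_ns^n\Big),\qquad\mbox{where } a_n=\frac{\PP(S_n\ge0)}{n}.
\end{equation}
So, when $\EE\tau<\infty$, the numbers $\PP(\tau>n)/\EE\tau$ form an infinitely divisible law with L\'evy measure $(a_n)$. The standard approach is to assume or to verify that $(a_n)$ is convolution equivalent, and then to deduce that
\begin{equation}\label{classical}
\PP(\tau_x>n)\sim C(x)\,a_n .
\end{equation}
See Embrechts and Hawkes \cite{EH} and, for the most general version known to us, Denisov and Shneer \cite{DS}. Asymptotics of this type have been obtained under Cram\'er's condition \cite{Igl,Don89}, under assumptions of regular variation \cite{Don89,BD96,Zwa}, and for several subclasses of $\mathcal S$ \cite{BDK,DS}. All of them rely on explicit large deviation asymptotics for $S_n$, and so, outside Cram\'er's case, on a regular tail of $F$. To our knowledge, the following questions have remained open for general $F$ with negative mean.

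\medskip
{\bf Question 1.} If $F$ is heavy-tailed, must $\tau$ be long-tailed? Must it be subexponential?

{\bf Question 2.} Does $\PP(\tau_x>n)/\PP(\tau>n)$ converge? If $F$ is light-tailed, does the law of $x+S_n$ given $\tau_x>n$ converge, that is, does the {\it Yaglom limit} exist?

{\bf Question 3.} Can $\PP(\tau_x>n)$ be expressed, up to a factor $1+o(1)$, through the one-dimensional distributions of the unrestricted walk?
\medskip

We answer all three questions positively for every $F$ with a finite negative mean, apart from an unavoidable lattice restriction in the light-tailed case. For light tails, the hypothesis on $(a_n)$ turns out to hold automatically. For heavy tails it may fail, and so may \eqref{classical}, but $\tau$ is still subexponential and another formula takes the place of \eqref{classical}. Several of the results hold also for walks with zero mean or with no mean.

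The proofs use no explicit asymptotics for the unrestricted walk. The main step is Lemma \ref{insert}. An excursion can be inserted into a surviving path at any of about $n$ places, whereas a typical path has few places from which a long excursion can be removed. Comparing the two counts rules out paths made of two long pieces.

Section 2 states and discusses the results. Section 3 proves Theorem \ref{th1} and Corollary \ref{cor1}, and Section 4 proves Theorem \ref{th2} and Corollary \ref{cor2}. The Appendix contains two counterexamples.

\section{Main results and related discussions}

Let $(T_j,Y_j)$, $j\ge0$, be the strict descending ladder epochs and the absolute values of the ladder heights, with $T_0=Y_0=0$. Thus $T_1=\tau$ and $Y_1=H:=-S_\tau$. Put
$$
U(x)=\sum_{j\ge0}\PP(T_j<\infty,\ Y_j\le x),\qquad
V(y)=\sum_{k\ge0}\PP(\tau>k,\ S_k\le y).
$$
These are the renewal functions of the strict descending and the weak ascending ladder heights. They are finite and grow at most linearly. We use the same letters for the corresponding measures.

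The function $\varphi(t)=\EE e^{tX}\in(0,\infty]$ is lower semicontinuous, is strictly convex where finite, and tends to infinity as $|t|\to\infty$. Hence it attains its minimum over $\mathbb R$ at a unique point $\theta$. Put $r=\varphi(\theta)\le1$. There are three cases.
\begin{itemize}
\item $\theta>0$ if and only if $F$ is light-tailed and $\EE X\in[-\infty,0)$.
\item $\theta<0$ if and only if the same holds for $-X$. Then $\PP(\tau_x>n)$ has a positive limit.
\item $\theta=0$ for all other walks. These include every oscillating walk and every heavy-tailed walk that drifts to $-\infty$.
\end{itemize}
Our first theorem deals with the last case. We call $F$ {\it arithmetic with span $d$} if $d$ is the largest number such that $F$ is concentrated on $d\mathbb Z$.

\begin{thm}\label{th1}
Let $\theta=0$.\\
(1) We have $\PP(\tau>n+1)\sim\PP(\tau>n)$ and, for every $x\ge0$,
\begin{equation}\label{ratio}
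\PP(\tau_x>n)\sim U(x)\PP(\tau>n).
\end{equation}
Moreover, $\PP(S_n\le K\mid\tau_x>n)\to0$ for every $K$.\\
(2) If $\tau<\infty$ a.s. and
\begin{equation}\label{left}
y\,\PP(X<-y)\to0\qquad\mbox{as }y\to\infty,
\end{equation}
then $\tau$ is subexponential.\\
(3) If $\tau<\infty$ a.s. and $\EE H<\infty$, then, for every $x\ge0$,
\begin{equation}\label{exact}
\PP(\tau_x>n)\sim\frac{U(x)\,\EE H}{h}\sum_{k>n}\frac{\PP(-h\le S_k<0)}{k}.
\end{equation}
Here $h$ is any positive number if $F$ is non-arithmetic, and any positive multiple of the span otherwise.
\end{thm}

\begin{Corol}\label{cor1}
Let $F$ be any heavy-tailed distribution with a finite mean $-m<0$. Then, for every $x\ge0$, the time $\tau_x$ is subexponential and, with $h$ as above,
$$
\PP(\tau_x>n)\sim\frac{m\,\EE\tau_x}{h}\sum_{k>n}\frac{\PP(-h\le S_k<0)}{k}.
$$
\end{Corol}

\begin{remark}
In \cite{XFW}, convolution turns certain distributions outside $\mathcal L$ into members of $\mathcal L\setminus\mathcal S$. Passing from the steps to the busy period smooths much more: it sends every heavy-tailed $F$ with a finite negative mean into $\mathcal S$. In Example \ref{ex1} the right tail of $F$ is carried by a sparse sequence of atoms. There $(a_n)$ is not a subexponential sequence and the classical formula $\PP(\tau>n)\sim a_n\EE\tau$ is false, yet Corollary \ref{cor1} applies.
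\end{remark}

\begin{remark}
For oscillating walks, relation \eqref{ratio} goes back to Bertoin and Doney \cite{BD94}. The new case in part (1) is that of drift to $-\infty$. Condition \eqref{left} holds whenever $\EE X^-<\infty$, so part (2) also covers every walk with zero mean. Example \ref{ex2} shows that \eqref{left} cannot be omitted.
\end{remark}

We turn to local asymptotics, for which a lattice condition is needed.

\medskip\noindent
{\bf Condition (A).} Either $F$ is not concentrated on any set $c+d\mathbb Z$, or $F$ is concentrated on $\mathbb Z$ and the differences of the points of its support generate $\mathbb Z$.
\medskip

\noindent
In the first case we put $\GG=\mathbb R$ and let $\ell$ be Lebesgue measure. In the second we put $\GG=\mathbb Z$ and let $\ell$ be counting measure. A tilde marks the objects that belong to the walk with step distribution $e^{\theta y}F(dy)/r$.

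\begin{thm}\label{th2}
Let $F$ satisfy (A), with any value of $\theta$, and put $\alpha_n=\wt\PP(0\le S_n<1)/n$.\\
(1) The sequence $(\alpha_n)$ is subexponential.\\
(2) Let $x\in\GG$, $x\ge0$. Let $\psi\ge0$ be a Borel function on $[0,\infty)$ such that $\psi(y)\le Ce^{(\theta-\varepsilon)y}$ for some $\varepsilon>0$. If $\GG=\mathbb R$, assume that $\psi$ is continuous almost everywhere. Then
\begin{equation}\label{local}
\frac{\EE[\psi(x+S_n);\ \tau_x>n]}{r^n\alpha_n}\ \longrightarrow\
e^{\theta x}\wt U(x)\int_{[0,\infty)}\psi(y)e^{-\theta y}\wt V(y)\,\ell(dy).
\end{equation}
\end{thm}

\begin{Corol}\label{cor2}
Let $F$ satisfy (A), and let $x\in\GG$, $x\ge0$.\\
(1) Let $F$ be light-tailed with $\EE X\in[-\infty,0)$. Then $(r^{-n}a_n)$ is a subexponential sequence, and
$$
\PP(\tau_x>n)\sim e^{\theta x}\wt U(x)\Big(\sum_{k\ge0}r^{-k}\PP(\tau>k)\Big)\frac{\PP(S_n\ge0)}{n},
$$
the series being finite. The law of $x+S_n$ given $\tau_x>n$ converges weakly to the probability distribution on $[0,\infty)$ that is proportional to $e^{-\theta y}\wt V(y)\ell(dy)$.\\
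(2) Let $\theta=0$ and $\EE e^{-tX}<\infty$ for some $t>0$. Then $\tau<\infty$ a.s., $\EE H<\infty$, and
$$
\PP(\tau_x=n)\sim U(x)\,\EE H\ \frac{\PP(0\le S_n<1)}{n}.
$$
\end{Corol}

\begin{remark}
For $\GG=\mathbb Z$, relation \eqref{local} and Lemma \ref{flat} below give the ballot theorem
$$
\PP(\tau_x>n\mid x+S_n=y)\sim\wt U(x)\wt V(y)/n,\qquad x,y=0,1,\ldots,
$$
for every aperiodic walk. For walks attracted to a stable law, such local results are known and hold uniformly in wide ranges of $x$ and $y$; see Vatutin and Wachtel \cite{VW} and Doney \cite{Don12}. Theorem \ref{th2} concerns fixed $x$ and $\psi$ only, but assumes nothing about the tails. For walks killed at a point instead of a half-line, related questions were studied by Kesten \cite{KesII} and by Doney and Korshunov \cite{DK}.
\end{remark}

\begin{remark}
By Theorem \ref{th1}(1) and Corollary \ref{cor2}(1), a walk satisfying (A) has a Yaglom limit if and only if $\theta>0$. Iglehart \cite{Igl} found this limit when $\theta$ is interior to $\{\varphi<\infty\}$, and Bertoin and Doney \cite{BD96} treated the boundary case under assumptions of regular variation. Kesten \cite{Kes95} proved a general theorem for Markov chains with bounded jumps. Some lattice condition is necessary in Corollary \ref{cor2}(1): if $X=\pm1$, then $\tau$ is odd, so $\PP(\tau>n+1)/\PP(\tau>n)$ cannot tend to $r<1$.
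\end{remark}

\begin{remark}
If the steps are integers not less than $-1$, the hitting time theorem gives $\PP(\tau=n)=\PP(S_n=-1)/n$; see \cite{Tak}. Corollaries \ref{cor1} and \ref{cor2}(2) are asymptotic versions of this identity for general walks. They reduce the first passage problem to the unrestricted walk. To evaluate the resulting expressions for a particular $F$ is a large deviation problem, which we do not address.
\end{remark}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor1}}

We write
$$
p_n=\PP(S_n\ge0),\qquad q_n=\PP(\tau>n),\qquad G(y)=\PP(X<-y),\qquad I_n=-\min_{0\le k\le n}S_k ,
$$
and we let $v_k(dy)=\sum_{j\ge0}\PP(T_j=k,\ Y_j\in dy)$, so that $\sum_kv_k=U$. We begin with two classical facts.

\begin{property}[\cite{Spi}; \cite{Fel}, Chapters XII and XVIII]\label{prop1}
For $0\le s<1$ and $\lambda,\beta\ge0$,
\begin{align}
\sum_{n\ge0}s^n\EE[e^{-\lambda S_n};\tau>n]&=\exp\Big(\sum_{n\ge1}\frac{s^n}{n}\EE[e^{-\lambda S_n};S_n\ge0]\Big),\label{WH1}\\
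\sum_{n\ge0}s^n\int e^{-\beta y}v_n(dy)&=\exp\Big(\sum_{n\ge1}\frac{s^n}{n}\EE[e^{\beta S_n};S_n<0]\Big).\label{WH2}
\end{align}
\end{property}

Differentiating \eqref{spitzer}, keeping the linear term of the exponential in \eqref{WH1}, and taking logarithms in \eqref{WH2}, we obtain in turn
\begin{align}
nq_n&=\sum_{k=1}^np_kq_{n-k}\ \ge p_n,\label{rec}\\
\PP(\tau>n,\ S_n\in B)&\ge\PP(S_n\in B)/n,&&B\subset[0,\infty),\label{low}\\
\sum_{j\ge1}\frac1j\,\PP(T_j=n,\ Y_j\in B)&=\PP(-S_n\in B)/n,&&B\subset(0,\infty).\label{harm}
\end{align}
Splitting the path at the first time it attains its minimum gives
\begin{equation}\label{split}
\PP(I_n\in dy,\ S_n+I_n\in dz)=\sum_{k=0}^nv_k(dy)\,\PP(\tau>n-k,\ S_{n-k}\in dz).
\end{equation}

\begin{property}[Cram\'er's theorem; \cite{DZ}, Theorem 2.2.3 and Corollary 2.2.19]\label{prop2}
If $\theta=0$, then $p_n=e^{-o(n)}$ and $\PP(|S_n|<\varepsilon n)=e^{-o(n)}$ for every $\varepsilon>0$.
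\end{property}

The first lemma says that the law of $S_n$ is flat near the origin. Its second part, which is used only in Section 4, is essentially the ratio limit theorem of Stone \cite{Sto66}. We include a short proof, based on the Gibbs conditioning argument (compare \cite{Csi}).

\begin{lemma}\label{flat}
Let $\theta=0$.\\
(1) We have $p_{n+1}\sim p_n$ and $\PP(S_n\ge y)\sim p_n$ for every real $y$.\\
(2) Assume (A) and put $u_n=\PP(0\le S_n<1)$. Then $u_{n+1}\sim u_n$ and, for every $\lambda>0$, the measures $u_n^{-1}e^{-\lambda|y|}\PP(S_n\in dy)$ converge weakly to $e^{-\lambda|y|}\ell(dy)$.
\end{lemma}

\begin{proof}
Take $g(y)=\II(y\ge0)$ for part (1) and $g(y)=e^{-\lambda|y|}$ for part (2). Put $\gamma_n(y)=\EE g(y+S_n)$. By Property \ref{prop2}, $\gamma_n(0)=e^{-o(n)}$.

Fix $j\ge1$, a Borel set $B$ and $\varepsilon>0$. Cut the first $n+j$ steps into blocks of length $j$, ignoring a remainder. By Hoeffding's inequality, the proportion of blocks whose sum lies in $B$ is within $\varepsilon$ of $\PP(S_j\in B)$, outside an event of exponentially small probability. Since $0\le g\le1$, the probability of this event tends to zero also under the measure with density $g(S_{n+j})/\gamma_{n+j}(0)$. Under that measure the steps are exchangeable, so the expected proportion equals the probability that $S_j\in B$. Therefore
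\begin{equation}\label{gibbs}
\int_B\frac{\gamma_n(z)}{\gamma_{n+j}(0)}\,\PP(S_j\in dz)\ \longrightarrow\ \PP(S_j\in B).
\end{equation}

(1) Given $y$, both $\PP(S_j<y)$ and $\PP(S_j>y)$ are positive for all large $j$. The function $\gamma_n$ is non-decreasing. So \eqref{gibbs} with $B=(-\infty,y)$ and $B=(y,\infty)$ gives $\gamma_n(y)\sim\gamma_{n+j}(0)$ for all large $j$. Both assertions follow.

(2) Let $y\in\GG$, $\eta>0$ and $B=(y-\eta,y+\eta)$. Then $\PP(S_j\in B)>0$ for all large $j$. To see this, choose $t$ so that the distribution proportional to $e^{tz-z^2}F(dz)$ has zero mean. This distribution is equivalent to $F$ and has finite variance, and the local limit theorem (\cite{Fel}, Section XV.5, for $\GG=\mathbb Z$; \cite{Sto65} for $\GG=\mathbb R$) applies to it.

Now $|\log\gamma_n(z)-\log\gamma_n(y)|\le\lambda|z-y|$. By \eqref{gibbs}, for all large $j$ the limit points of $\gamma_n(y)/\gamma_{n+j}(0)$ lie in $[e^{-\lambda\eta},e^{\lambda\eta}]$. Compare the pairs $(y,j)$, $(0,j)$ and $(0,j+1)$, and let $\eta\downarrow0$. We get
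$$
\gamma_n(y)\sim\gamma_n(0)\sim\gamma_{n+1}(0),\qquad y\in\GG .
$$
If $\GG=\mathbb R$, every $\chi\in C_c^2(\mathbb R)$ equals $g*(\lambda^2\chi-\chi'')/(2\lambda)$. Since $\gamma_n(y)\le e^{\lambda|y|}\gamma_n(0)$, dominated convergence gives $\EE\chi(S_n)/\gamma_n(0)\to(\lambda/2)\int\chi\,d\ell$. If $\GG=\mathbb Z$, we use instead the identity
$$
(1+e^{-2\lambda})g(y)-e^{-\lambda}\big(g(y+1)+g(y-1)\big)=(1-e^{-2\lambda})\II(y=0).
$$
In both cases $\PP(S_n\in\cdot\,)/\gamma_n(0)$ converges vaguely to $\ell/\!\int g\,d\ell$. In particular, $\gamma_n(0)\sim u_n\int g\,d\ell$. The probability measures $g(y)\PP(S_n\in dy)/\gamma_n(0)$ converge vaguely to a probability measure, and hence weakly.
\end{proof}

From now on we fix $0<\delta<1\le b$ such that $\PP(\delta\le X\le b)>0$ and $\PP(-b\le X\le-\delta)>0$. Put
$$
z_k=\PP(\tau=k,\ H\le b),\qquad w_k(x)=\PP(\tau_x>k,\ S_k\le x).
$$
The next three lemmas hold for every walk.

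\begin{lemma}\label{complete}
For each $x\ge0$ there are constants $C$ and $M$ such that, for all $k\ge1$,
$$
\PP(\tau_x>k)\le Cq_k,\qquad
w_k(x)\le C\sum_{l=1}^Mz_{k+l},\qquad
z_k\le\frac{\PP(-b\le S_k<0)}{k}.
$$
\end{lemma}

\begin{proof}
Let $j=\lceil x/\delta\rceil$. Put $j$ steps from $[\delta,b]$ in front of a path with $\tau_x>k$. The new path stays non-negative, so $\PP(\delta\le X\le b)^j\PP(\tau_x>k)\le q_{k+j}\le q_k$. If the original path has $S_k\le x$, the new one ends at a level at most $jb+x$. Append $j'=\lfloor(jb+x)/\delta\rfloor+1$ steps from $[-b,-\delta]$. The resulting path has $k+j<\tau\le k+j+j'$ and $H\le b$. This proves the second bound, with $M=j+j'$. The third is the term $j=1$ of \eqref{harm}.
\end{proof}

The following inequality is the key to both theorems. The idea of comparing the numbers of ways to insert and to remove a piece of a path is familiar from Kesten's ratio theorems for self-avoiding walks \cite{KesSAW}. Here the piece has unbounded length.

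\begin{lemma}\label{insert}
For each integer $A\ge2$ and each $\varepsilon>0$ there is $c>0$ such that, for all large $n$ and all $K\in[0,\infty]$,
$$
\sum_{A\le k\le3n/4}z_k\,\PP(\tau>n-k,\ S_{n-k}\le K)
\le\big(\PP(\tau\ge A)+\varepsilon\big)\,\PP(\tau_b>n,\ S_n\le K)+e^{-cn}.
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Sigma$. Let $D=\lfloor n/4\rfloor+1$. For $0\le i<D$, put
$$
\sigma_i=\min\{k\ge1:\ S_{i+k}<S_i\}.
$$
Let $E_i$ be the event on which the following two conditions hold.
\begin{itemize}
\item[(i)] $A\le\sigma_i\le3n/4$ and $S_{i+\sigma_i}\ge S_i-b$.
\item[(ii)] When $X_{i+1},\ldots,X_{i+\sigma_i}$ are deleted from $X_1,\ldots,X_n$, the remaining sequence has non-negative partial sums and a total sum at most $K$.
\end{itemize}
For a given value $\sigma_i=k$ we have $i+k\le n$, and the two conditions concern disjoint sets of steps. Their probabilities are $z_k$ and $\PP(\tau>n-k,\ S_{n-k}\le K)$. Hence $\PP(E_i)=\Sigma$ for every $i$.

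On $E_i$ the walk is non-negative up to time $i$, and it is at least $S_i-b\ge-b$ between the times $i$ and $i+\sigma_i$. After that it equals a partial sum of the remaining sequence minus a number in $(0,b]$. So $E_i\subset\{\tau_b>n,\ S_n\le K\}$. With $N=\#\{0\le i<D:\sigma_i\ge A\}$, it follows that
$$
D\,\Sigma=\EE\sum_{i<D}\II(E_i)\le\EE[N;\ \tau_b>n,\ S_n\le K].
$$
The event $\{\sigma_i\ge A\}$ has probability $\PP(\tau\ge A)$ and depends only on $X_{i+1},\ldots,X_{i+A-1}$. Apply Hoeffding's inequality within each residue class of $i$ modulo $A$. It shows that $N\le(\PP(\tau\ge A)+\varepsilon)D$ outside an event of probability at most $e^{-cn}$, for all large $n$. Since always $N\le D$, the lemma follows.
\end{proof}

The last lemma is a variant of the cyclic shift argument of \cite{Spi,Tak}.

\begin{lemma}\label{cyclic}
There is $C$ such that $k\PP(\tau=k)\le C\,\EE[S_kG(S_k-b);\ S_k>0]$ for all $k\ge1$.
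\end{lemma}

\begin{proof}
Let $B=\{S_{k-1}=\max_{0\le i<k}S_i,\ \delta\le X_k\le b\}$. Reversing the first $k-1$ steps gives
$$
\PP(\tau=k)=\EE[G(S_{k-1});\ \tau>k-1]=\EE\big[G(S_{k-1});\ S_{k-1}=\max_{0\le i<k}S_i\big].
$$
On $B$ we have $S_k>0$ and $G(S_{k-1})\le G(S_k-b)$. Hence
$$
k\,\PP(\tau=k)\,\PP(\delta\le X\le b)\le k\,\EE[G(S_k-b);B]=\EE[N'G(S_k-b);\ S_k>0],
$$
where $N'$ is the number of cyclic shifts of $(X_1,\ldots,X_k)$ that satisfy the conditions defining $B$.

It remains to show that $N'\le S_k/\delta$ when $S_k>0$. Extend the steps periodically to all integer times. The running maximum $\sup_{i\le t}S_i$ of the extended path is finite and grows by exactly $S_k$ over one period. Suppose that the shift ending at time $t$ satisfies the conditions. Then $S_{t-1}$ is the maximum over a full period, and therefore over the whole past. So the running maximum grows by at least $\delta$ at time $t$. This can happen at most $S_k/\delta$ times in a period.
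\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}

{\bf Proof of (1).} Lemmas \ref{flat}(1) and \ref{complete}, together with \eqref{rec}, give for every $x\ge 0$
\begin{equation}\label{wsmall}
w_n(x)=o(p_n/n)=o(q_n).
\end{equation}
This proves the last assertion of part (1). Next, for every $K\ge0$,
$$
q_n-q_{n+1}=\EE[G(S_n);\ \tau>n]\le w_n(K)+G(K)q_n .
$$
Letting $n\to\infty$ and then $K\to\infty$, we get $q_{n+1}\sim q_n$.

By \eqref{split},
\begin{equation}\label{qx}
\PP(\tau_x>n)=\sum_{k=0}^nv_k[0,x]\,q_{n-k},\qquad\sum_{k\ge0}v_k[0,x]=U(x).
\end{equation}
If $\PP(\tau=\infty)>0$, then \eqref{ratio} follows by dominated convergence. So let $\tau<\infty$ a.s. We claim that
\begin{equation}\label{middle}
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1{q_n}\sum_{k=A}^nw_k(x)q_{n-k}=0 .
\end{equation}
For the terms with $k>n/2$, relations \eqref{wsmall} and \eqref{rec} give
\begin{equation}\label{upperhalf}
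\sum_{n/2<k\le n}w_k(x)q_{n-k}=o\Big(\frac1n\sum_{k=1}^np_kq_{n-k}\Big)=o(q_n).
\end{equation}
For the other terms we use Lemma \ref{complete}, the monotonicity of $q_n$, and Lemma \ref{insert} with $K=\infty$. For large $n$,
$$
\sum_{A\le k\le n/2}w_k(x)q_{n-k}\le CM\sum_{A\le k\le3n/4}z_kq_{n-k}
\le C'\big(\PP(\tau\ge A)+\varepsilon\big)q_n+C'e^{-cn},
$$
where $C'$ does not depend on $A$ or $\varepsilon$. Here $e^{-cn}=o(q_n)$, by \eqref{rec} and Property \ref{prop2}. Since $\PP(\tau\ge A)\to0$ as $A\to\infty$, this proves \eqref{middle}.

Finally, $v_k[0,x]\le w_k(x)$, and $q_{n-k}\sim q_n$ for each fixed $k$. So \eqref{ratio} follows from \eqref{qx} and \eqref{middle}.\hfill$\Box$

\medskip
{\bf Proof of (2).} By \eqref{left}, the function $yG(y-b)$ is bounded on $(0,\infty)$ and tends to zero at infinity. By Lemma \ref{flat}(1), $\PP(0<S_k\le K)=o(p_k)$ for every $K$. Hence Lemma \ref{cyclic} yields $\PP(\tau=k)=o(p_k/k)$.

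Let $\tau'$ be an independent copy of $\tau$. If $\tau+\tau'>n$, one of the two terms exceeds $n/2$. Therefore
$$
2q_n-q_n^2\le\PP(\tau+\tau'>n)\le2q_n+2\sum_{n/2<k\le n}\PP(\tau=k)q_{n-k}.
$$
The last sum is $o(q_n)$, exactly as in \eqref{upperhalf}. Thus $\tau$ is subexponential.\hfill$\Box$

\medskip
{\bf Proof of (3).} By part (1), it suffices to consider $x=0$. Note first that $H$ and $X$ have the same arithmetic type and span. Indeed, let $H\in d\mathbb Z$ a.s. A negative first step equals $-H$, so all negative steps lie in $d\mathbb Z$. A positive first step followed by sufficiently many negative ones then shows that the positive steps lie in $d\mathbb Z$ as well. The converse is obvious.

Let $H^{(n)}$ have the law of $H$ given $\tau>n$. Given also $S_n=y$, this is the law of the overshoot of the renewal process $(Y_j)$ over the level $y$. By part (1), $S_n\to\infty$ in probability given $\tau>n$. The renewal theorem (\cite{Fel}, Chapter XI) now shows that $H^{(n)}$ converges weakly to the stationary overshoot $H^*$. This variable has a density in the non-arithmetic case. We take $H^{(n)}$ and $H^*$ independent of the walk. By the stationarity of the renewal process with delay $H^*$,
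\begin{equation}\label{stat}
\sum_{j\ge1}\PP(Y_{j-1}+H^*\le h)=h/\EE H .
\end{equation}

Sum \eqref{harm} over the times greater than $n$, and single out the ladder interval that covers time $n$:
\begin{equation}\label{triple}
\sum_{k>n}\frac{\PP(-h\le S_k<0)}k=\sum_{j\ge1}\frac1j\PP(T_j>n,\ Y_j\le h)
=\sum_{k=0}^n\ \sum_{1\le i\le j}\frac1j\,\PP(T_{i-1}=k,\ T_i>n,\ Y_j\le h).
\end{equation}
The increments of $(T_j,Y_j)$ are independent and identically distributed. Removing the $i$th of them, we find that
$$
\PP(T_{i-1}=k,\ T_i>n,\ Y_j\le h)=q_{n-k}\,\PP(T_{i-1}=k,\ Y_{j-1}+H^{(n-k)}\le h).
$$
So the terms of \eqref{triple} with $k\ge A$ contribute at most $U(h)\sum_{k=A}^nv_k[0,h]q_{n-k}$. By \eqref{middle}, this is negligible relative to $q_n$ as $n\to\infty$ and then $A\to\infty$.

The terms with $k<A$ involve only the indices $i\le A$. After division by $q_n$ they are dominated by $C\,\PP(Y_{j-1}\le h)$, which is summable in $j$. Hence their sum, divided by $q_n$, converges to
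$$
\sum_{1\le i\le j}\frac1j\,\PP(T_{i-1}<A,\ Y_{j-1}+H^*\le h).
$$
As $A\to\infty$, this increases to the left-hand side of \eqref{stat}. Thus \eqref{triple} is equivalent to $q_nh/\EE H$, as required.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} Here $\theta=0$, $\EE\tau<\infty$, and \eqref{left} holds. Wald's identity gives $\EE H=m\EE\tau$ and $\EE\tau_x=U(x)\EE\tau$. The asymptotic formula is therefore \eqref{exact}. The time $\tau$ is subexponential by Theorem \ref{th1}(2). So is $\tau_x$, by \eqref{ratio} and the closure of $\mathcal S$ under proportional tail equivalence.\hfill$\Box$

\section{Proofs of Theorem \ref{th2} and Corollary \ref{cor2}}

We need one more known result; see \cite{CNW,EH} or \cite{AFK}.

\begin{property}\label{prop3}
Let $(\alpha_n)$ be a subexponential sequence, and let $\kappa_n\ge0$ satisfy $\kappa_n\sim c\,\alpha_n$ with $0<c<\infty$. Then $(\kappa_n)$ is subexponential, and the coefficient of $s^n$ in $\exp(\sum_{k\ge1}\kappa_ks^k)$ is equivalent to $c\,\alpha_n\exp(\sum_{k\ge1}\kappa_k)$.
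\end{property}

\noindent{\bf Proof of Theorem \ref{th2}.} The tilted walk satisfies (A), and its moment generating function $\varphi(\theta+t)/r$ is minimal at $t=0$. Also,
$$
\EE[\psi(x+S_n);\tau_x>n]=r^ne^{\theta x}\,\wt\EE[e^{-\theta(x+S_n)}\psi(x+S_n);\tau_x>n].
$$
So we may assume that $\theta=0$. Then $\alpha_n=u_n/n$ and $\psi(y)\le Ce^{-\varepsilon y}$.

\medskip
{\bf Proof of (1).} Lemma \ref{flat}(2) gives $\alpha_{n+1}\sim\alpha_n$, and hence $\alpha_n=e^{-o(n)}$. It suffices to prove that
\begin{equation}\label{middle2}
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1{\alpha_n}\sum_{A\le k\le n/2}\alpha_k\alpha_{n-k}=0 .
\end{equation}
Indeed, Fatou's lemma then shows that $\sum\alpha_k<\infty$, while $\alpha_k\alpha_{n-k}\sim\alpha_k\alpha_n$ for each fixed $k$.

Replacing $X$ by $-X$ changes $\alpha_n$ only by a factor $1+o(1)$, by Lemma \ref{flat}(2), and so does not affect \eqref{middle2}. If $\PP(\tau=\infty)>0$, the walk drifts to $+\infty$, and the reflected walk becomes negative almost surely. We may therefore assume that $\tau<\infty$ a.s.

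By \eqref{low} and Lemmas \ref{complete} and \ref{flat}(2),
$$
\alpha_k\le\PP(\tau>k,\ S_k\le1)\le w_k(1)\le C\sum_{l=1}^Mz_{k+l},\qquad w_n(b)=O(\alpha_n).
$$
Also $\alpha_{n-k}\le2\alpha_{n-k-l}$ for $k\le n/2$, $l\le M$ and all large $n$. Combining these bounds with Lemma \ref{insert} for $K=1$, we get, for large $n$,
\begin{align*}
\sum_{A\le k\le n/2}\alpha_k\alpha_{n-k}
&\le C\sum_{A\le k\le3n/4}z_k\alpha_{n-k}
\le C\sum_{A\le k\le3n/4}z_k\,\PP(\tau>n-k,\ S_{n-k}\le1)\\
&\le C\big(\PP(\tau\ge A)+\eta\big)w_n(b)+Ce^{-cn}.
\end{align*}
Here $\eta>0$ is arbitrary, and $C$ depends on neither $A$ nor $\eta$. This proves \eqref{middle2}.\hfill$\Box$

\medskip
{\bf Proof of (2).} Let $\ell_0$ and $\ell_+$ be the restrictions of $\ell$ to $[0,\infty)$ and to $(0,\infty)$. A hat denotes the Laplace transform of a measure. By Lemma \ref{flat}(2), for $\lambda,\beta>0$,
$$
\frac1n\EE[e^{-\lambda S_n};S_n\ge0]\sim\widehat\ell_0(\lambda)\alpha_n,\qquad
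\frac1n\EE[e^{\beta S_n};S_n<0]\sim\widehat\ell_+(\beta)\alpha_n .
$$
As $s\uparrow1$, the expressions \eqref{WH1} and \eqref{WH2} tend to $\widehat V(\lambda)$ and $\widehat U(\beta)$. Part (1) and Property \ref{prop3}, applied to \eqref{WH1}, give
$$
\EE[e^{-\lambda S_n};\tau>n]/\alpha_n\to\widehat\ell_0(\lambda)\widehat V(\lambda),\qquad\lambda>0 .
$$
The limit is the Laplace transform of $V*\ell_0=V(y)\ell(dy)$. By the continuity theorem, the measures $\alpha_n^{-1}e^{-\varepsilon y}\PP(\tau>n,S_n\in dy)$ converge weakly to $e^{-\varepsilon y}V(y)\ell(dy)$. This proves \eqref{local} for $x=0$.

For general $x$, let $\nu_n$ be the law of $(I_n,S_n+I_n)$ divided by $\alpha_n$. By \eqref{split}, the generating function of $\alpha_n\widehat\nu_n(\beta,\lambda)$ is the product of \eqref{WH1} and \eqref{WH2}. Property \ref{prop3} now gives
$$
\widehat\nu_n(\beta,\lambda)\to\big(\widehat\ell_+(\beta)+\widehat\ell_0(\lambda)\big)\widehat U(\beta)\widehat V(\lambda),\qquad\beta,\lambda>0.
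$$
Hence $e^{-\varepsilon(y+z)}\nu_n(dy,dz)$ converges weakly to $e^{-\varepsilon(y+z)}\nu(dy,dz)$, where
$$
\nu=(U*\ell_+)\otimes V+U\otimes(V*\ell_0).
$$
The left-hand side of \eqref{local} equals $\int\Psi\,d\nu_n$, where
$$
\Psi(y,z)=\II(y\le x)\psi(x-y+z)\le Ce^{-\varepsilon(y+z)} .
$$

To compute $\int\Psi\,d\nu$, fix the variable $y\le x$ of $U$ and the variable $z$ of $V$. The first term of $\nu$ then integrates $\psi$ with respect to $\ell$ over $[z,x-y+z)$, and the second integrates it over $[x-y+z,\infty)$. Therefore
$$
\int\Psi\,d\nu=U(x)\int V(dz)\int_{[z,\infty)}\psi\,d\ell=U(x)\int_{[0,\infty)}\psi(y)V(y)\,\ell(dy),
$$
which is the right-hand side of \eqref{local}. If $\GG=\mathbb Z$, all the measures are carried by $\mathbb Z^2$ and the proof is complete.

Let $\GG=\mathbb R$. The image of $\nu$ under $(y,z)\mapsto x-y+z$ is absolutely continuous, so the discontinuities of $\psi$ do not matter. Only the line $\{y=x\}$ needs attention, since $U$ may have an atom at $x$. The portmanteau theorem gives
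$$
\limsup\int\Psi\,d\nu_n\le\int\Psi\,d\nu,\qquad
\liminf\int_{\{y<x\}}\Psi\,d\nu_n\ge\int_{\{y<x\}}\Psi\,d\nu .
$$
On the line itself, \eqref{split}, Fatou's lemma and the case $x=0$ give
\begin{align*}
\liminf\int_{\{y=x\}}\Psi\,d\nu_n
&=\liminf\sum_{k=0}^nv_k\{x\}\frac{\EE[\psi(S_{n-k});\tau>n-k]}{\alpha_n}\\
&\ge U\{x\}\int\psi\,d(V*\ell_0)=\int_{\{y=x\}}\Psi\,d\nu .
\end{align*}
Together these bounds prove \eqref{local}.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.}

{\bf Proof of (1).} Here $\theta>0$. By Lemma \ref{flat}(2), applied to the tilted walk,
$$
r^{-n}a_n=\frac1n\wt\EE[e^{-\theta S_n};S_n\ge0]\sim\widehat\ell_0(\theta)\alpha_n .
$$
So $(r^{-n}a_n)$ is subexponential, by Theorem \ref{th2}(1) and Property \ref{prop3}. Every bounded continuous $\psi\ge0$ is admissible in \eqref{local}. Dividing \eqref{local} by its special case $\psi=1$ gives the Yaglom limit. The case $\psi=1$ also gives the asymptotics of $\PP(\tau_x>n)$, because
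$$
\int_{[0,\infty)}e^{-\theta y}\wt V(y)\ell(dy)=\widehat\ell_0(\theta)\sum_{k\ge0}\wt\EE[e^{-\theta S_k};\tau>k]
=\widehat\ell_0(\theta)\sum_{k\ge0}r^{-k}\PP(\tau>k).
$$
The integral is finite since $\wt V$ grows at most linearly.\hfill$\Box$

\medskip
{\bf Proof of (2).} The function $\varphi$ is finite on $[-t,0]$ and is minimal at $0$. Hence $\EE X\le0$ and $\tau<\infty$ a.s. We have $\PP(\tau_x=n+1)=\EE[G(x+S_n);\tau_x>n]$. The function $G$ is monotone and $G(y)\le Ce^{-ty}$, so \eqref{local} applies with $\psi=G$. It remains to use $\alpha_{n+1}\sim\alpha_n$ and
$$
\int_{[0,\infty)}G(y)V(y)\ell(dy)=\sum_{k\ge0}\EE\big[(-S_k-X_{k+1})^+;\ \tau>k\big]=\EE H .
$$
This identity also shows that $\EE H<\infty$.\hfill$\Box$

\section{Appendix}

\subsection{On formula (\ref{classical})}

The first example shows that the series in Corollary \ref{cor1} cannot, in general, be replaced by the classical expression.

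\begin{exam}\label{ex1}
Let $L_j=2^{4^j}$ for $j\ge1$. Let $\xi$ equal $L_j$ with probability $L_j^{-2}$, and $0$ with the remaining probability. Then $\EE\xi<1/10$. Take $X=\xi-1$, and write $X_i=\xi_i-1$. The distribution $F$ is heavy-tailed, is not long-tailed, and has a finite negative mean. By Corollary \ref{cor1}, $\tau$ is subexponential.

Let $L=L_j$ and $n=3L/2$, and let $j\to\infty$. For $k\le L$, a single value $\xi_i=L$ makes $S_k$ non-negative. So $a_k\ge(1-o(1))L^{-2}$, uniformly in $k\le L$. On the other hand, $S_n\ge0$ requires one of the following events:
\begin{itemize}
\item some $\xi_i$, $i\le n$, is at least $L_{j+1}=L^4$, which has probability $O(nL^{-8})$;
\item at least two of them equal $L$, which has probability at most $n^2L^{-4}/2$;
\item those not exceeding $L_{j-1}=L^{1/4}$ add up to at least $n/3$, which has probability at most $e^{-c\sqrt L}$, by Hoeffding's inequality.
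\end{itemize}
Hence $a_n\le(1+o(1))nL^{-4}/2$, and
$$
\sum_{L/2\le k\le L}a_ka_{n-k}\ge(1-o(1))L^{-3}/2\ge(2/3-o(1))\,a_n .
$$
So $(a_n)$ is not a subexponential sequence. Further, the range $L/2\le k\le L$ is symmetric about $n/2$, and $q_k\ge a_k$. Thus \eqref{rec} gives, for each fixed $A$,
$$
q_n\ge\frac1n\sum_{i\le A}p_{n-i}q_i+\frac12\sum_{L/2\le k\le L}a_ka_{n-k}.
$$
By Lemma \ref{flat}(1), we conclude that $\limsup\PP(\tau>n)/a_n\ge\EE\tau+1/3$.\hfill$\Box$
\end{exam}

\subsection{On condition (\ref{left})}

\begin{exam}\label{ex2}
There is an oscillating walk for which $\tau\in\mathcal L\setminus\mathcal S$.

Start from a finitely supported distribution $F_0$ with a positive mean and steps of both signs. Let $c>0$ be the probability that $\tau=\infty$ under $F_0$. Given $t>0$ and a small $\varepsilon>0$, put $n=\lfloor t/\varepsilon\rfloor$. Mix $F_0$, with weight $1-\varepsilon$, and an atom at $-L$, with weight $\varepsilon$. Take $L$ larger than $n$ times the largest step of $F_0$. Up to time $n$ a step $-L$ always kills the walk. So for $k\le n$ the new value of $\PP(\tau>k)$ is the old one times $(1-\varepsilon)^k$.

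As $\varepsilon\downarrow0$, it follows that $\PP(\varepsilon\tau>s)\to ce^{-s}$ for $0<s\le t$. Hence, with $\tau'$ an independent copy of $\tau$,
$$
\frac{\PP(\tau+\tau'>n)}{\PP(\tau>n)}\to\frac{2c(1-c)e^{-t}+c^2(1+t)e^{-t}}{ce^{-t}}=2-c+ct .
$$
By taking $t$ large and then $\varepsilon$ small, we can make this ratio exceed $3$ and make $\PP(\tau>n)$ as small as we like. Next mix in an arbitrarily small mass at a positive point so distant that the mean is positive again. Then choose $n'>n$ with $\PP(S_{n'}\ge0)>1/2$.

Each of these strict inequalities involves finitely many steps, and so survives any perturbation that is small enough in total variation. We repeat the construction with perturbations that decrease sufficiently fast. In the limit we obtain a distribution $F$ and sequences $n_j,n_j'\to\infty$ such that
$$
\PP(\tau>n_j)<1/j,\qquad\PP(\tau+\tau'>n_j)>3\PP(\tau>n_j),\qquad\PP(S_{n_j'}\ge0)>1/2 .
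$$
The first and third inequalities exclude drift to $+\infty$ and to $-\infty$. So the walk oscillates, and $\tau\in\mathcal L$ by Theorem \ref{th1}(1). The second inequality shows that $\tau\notin\mathcal S$.\hfill$\Box$
\end{exam}

\end{document}
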